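\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\cl}{{\sf cl}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\claim}[1]{\par\medskip\noindent{\em Claim #1.}}
\newcommand{\claimproof}[1]{\par\smallskip\noindent{\em Proof of Claim #1.}}
\newcommand{\claimend}{\hfill$\Box$\par\medskip}

\begin{document}

\title[An O'Nan--Scott Theorem for infinite symmetric groups]
{Ultrafilters, highly transitive groups, and an O'Nan--Scott Theorem for infinite symmetric groups}
\author{Claude}
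\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the O'Nan--Scott Theorem for the maximal subgroups of the symmetric group on an arbitrary infinite set. On the orbits of the symmetric group on ultrafilters, a maximal subgroup is intransitive, or imprimitive with finite blocks or finitely many blocks, or highly transitive. All three cases occur. We deduce that the socle of a group of simple diagonal type is never normal in a maximal subgroup, even modulo a filter.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The O'Nan--Scott Theorem sorts the maximal subgroups of a finite symmetric group into a few classes. Such a subgroup is intransitive, imprimitive, or primitive of affine, product action, simple diagonal or almost simple type; see~\cite{scott,lps}. Many maximal subgroups of $\sym\Omega$ are known when $\Omega$ is infinite, but there has been no comparable theorem that applies to all of them. In this paper we prove one. It holds in every infinite cardinality, and it needs neither the classification of the finite simple groups nor any set-theoretic hypothesis beyond ZFC.

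The first examples, due to Ball~\cite{ball} and Richman~\cite{richman}, include the stabilisers of finite sets and of ultrafilters, and the almost stabilisers of finite partitions. Further examples appear in~\cite{mn,bcppw,cmm}. Macpherson and Praeger~\cite{mp} proved that, for countable $\Omega$, every subgroup that is not highly transitive lies in a maximal subgroup. (A group is {\em highly transitive} if it is $r$-transitive for all finite $r$.) The closest earlier work is that of Brazil, Covington, Penttila, Praeger and Woods~\cite{bcppw}. They used ideals and related families of sets to analyse those maximal subgroups that contain the symmetric group on a subset of cardinality $|\Omega|$. Praeger and Schneider~\cite[Section~1]{ps} asked whether filters or ideals might also give maximal subgroups that correspond to the groups of simple diagonal type.

The action on $\Omega$ says little about a maximal subgroup, because every transitive maximal subgroup is highly transitive~\cite{ball}. We use instead the action on the set $\beta\Omega$ of all ultrafilters on $\Omega$. The orbits of $\sym\Omega$ on $\beta\Omega$ are called {\em types}. The principal ultrafilters form one type, which is a copy of $\Omega$.

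A transitive group on an infinite set will be called {\em almost highly transitive} if it preserves equivalence relations $\sigma\subseteq\tau$ such that the classes of $\sigma$ are finite, $\tau$ has finitely many classes, and the stabiliser of a $\tau$-class is highly transitive on the set of $\sigma$-classes inside it.

\begin{theorem}\label{mainth}
Let $\Omega$ be an infinite set and let $M$ be a maximal subgroup of $\sym\Omega$. Then $M$ is almost highly transitive on each of its infinite orbits in $\beta\Omega$, and exactly one of the following holds.
\begin{enumerate}
\item $M$ is the setwise stabiliser of a non-empty proper subset of a type. In this case $M$ is highly transitive on each of its infinite orbits in $\beta\Omega$.
\item $M$ is transitive on every type, and is the stabiliser of a non-trivial partition of some type, either into finitely many parts or into finite parts.
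\item $M$ is highly transitive on every type.
\end{enumerate}
Each of these cases occurs for every infinite set $\Omega$.
\end{theorem}

Thus the intransitive and imprimitive classes persist, while the four primitive classes collapse into one. A group in case~(3) preserves no filter except those preserved by $\sym\Omega$, and we know of no earlier example in this case. Like the finite theorem, Theorem~\ref{mainth} is a reduction. It does not decide which subsets or partitions have maximal stabilisers, nor does it list the groups in case~(3).

Our second theorem concerns the abstract structure of $M$. Call a set {\em small} if its cardinality is less than $|\Omega|$, and let $N$ be the normal subgroup of $\sym\Omega$ formed by the permutations with small support. The {\em almost stabiliser} of a partition consists of the permutations that preserve the corresponding equivalence relation outside some small set.

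\begin{theorem}\label{structure}
Let $\Omega$ be an infinite set and let $M$ be a maximal subgroup of $\sym\Omega$. Then one of the following holds.
\begin{enumerate}
\item $M$ is the almost stabiliser of a partition of $\Omega$ into finitely many sets of cardinality $|\Omega|$.
\item $M$ is the almost stabiliser of a partition of the complement of a small set into finite sets of equal size.
\item $MN/N$ has a normal subgroup of finite index that acts faithfully and highly transitively on an infinite set. If $\Omega$ is countable, then $MN/N$ itself has such an action.
\end{enumerate}
\end{theorem}

We turn to the question of Praeger and Schneider. A finite maximal subgroup of simple diagonal type is the normaliser of its socle, and so it is natural to look for maximal subgroups that normalise such a socle modulo a filter. Let $\F$ be a proper filter on $\Omega$. Take the quotient of the stabiliser of $\F$ by the group of permutations that fix some member of $\F$ pointwise. If $H$ stabilises $\F$, write $H^\F$ for the image of $H$ in this quotient.

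\begin{theorem}\label{nodiagonal}
Let $L$ be the socle of a quasiprimitive group of simple diagonal type on an infinite set $\Omega$, and let $\F$ be an $L$-invariant proper filter. Then there is no maximal subgroup $M$ of $\sym\Omega$ such that $M$ stabilises $\F$ and $L^\F$ is a normal subgroup of $M^\F$. The same holds if $L$ is the translation group of an infinite vector space $\Omega$, or if $L=(\sym\Gamma)^\ell$ acts on $\Omega=\Gamma^\ell$ with $\Gamma$ infinite and $2\leq\ell<\infty$.
\end{theorem}

In this sense the answer is negative. Groups of simple diagonal type are nevertheless contained in maximal subgroups. For countable degree this follows from~\cite{mp}, and we prove it for all degrees in Proposition~\ref{contained}.

These theorems depend on a result about arbitrary permutation groups. Let $G$ act on $\Delta$. A map from a subset of $\Delta$ to $\Delta$ is {\em $n$-piecewise in $G$} if its domain is a union of at most $n$ sets, on each of which it agrees with an element of $G$. We say that $G$ is {\em piecewise highly transitive} if there is an integer $n$ such that every injective map from a finite subset of $\Delta$ to $\Delta$ is $n$-piecewise in $G$.

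\begin{theorem}\label{piecewise}
A piecewise highly transitive group on an infinite set is almost highly transitive.
\end{theorem}

Theorem~\ref{piecewise} is proved in Section~\ref{section:pw}. In Section~\ref{section:uf} we apply it to the subgroups that are transitive on every type, and we construct examples. Theorems~\ref{mainth}--\ref{nodiagonal} are deduced in Section~\ref{section:max}.

Several ingredients have precedents. Our generic sets are indiscernible sets in the sense of model theory, whose methods were brought to this subject in~\cite{mp}. The closure operator in Section~\ref{section:pw} imitates that of a strongly minimal set. Lemma~\ref{key} was suggested by Zykov's construction of graphs with large chromatic number~\cite{zykov}. The comparison of a maximal subgroup with its piecewise closure is also used by Matui~\cite{matui} for topological full groups.

\section{Piecewise highly transitive groups}\label{section:pw}

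Groups act on the right. Let $G$ act on an infinite set $\Delta$, and suppose that we are given a $G$-invariant family of finite subsets of $\Delta$, called {\em generic} sets. An infinite set is called generic if all its finite subsets are generic. The family is a {\em generic system} for $G$ if the following hold.
\begin{enumerate}
\item[(G1)] Singletons are generic, and subsets of generic sets are generic.
\item[(G2)] Every bijection between two finite generic sets is induced by an element of $G$.
\item[(G3)] $\Delta$ has a partition into finitely many generic sets $X_1,\ldots,X_n$.
\end{enumerate}
Some $X_i$ is infinite, and so, by (G2), every finite generic set lies in an infinite one.

\begin{lemma}\label{system}
A piecewise highly transitive group $G$ on an infinite set $\Delta$ has a generic system.
\end{lemma}
\begin{proof}
Let $n$ be as in the definition of piecewise high transitivity. Call a finite set $A$ generic if every infinite subset of $\Delta$ contains a $G$-image of $A$. Since $G$ is transitive, (G1) holds.

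Suppose that an $r$-set $A$ is not generic, and let $Y_A$ be an infinite set containing no image of $A$. By Ramsey's Theorem, every infinite set has an infinite subset $Y$ in which either all the $r$-subsets are images of $A$ or none is. An injective map from $nr$ points of $Y$ into $Y_A$ agrees with an element of $G$ on $r$ points, which rules out the first alternative.

Now let $F$ be finite. By repeating this argument, we find an infinite set $Y$ that contains no image of any non-generic subset of $F$. An injective map $F\to Y$ is $n$-piecewise in $G$, and so $F$ is a union of $n$ generic sets. Hence (G3) follows from the compactness of $\{1,\ldots,n\}^\Delta$.

To prove (G2), let $A$ be a generic $r$-set. The orderings of $A$ lie in finitely many $G$-orbits. Thus Ramsey's Theorem gives an infinite sequence $Y$ of distinct points whose increasing $r$-tuples all lie in one orbit $O$. Every generic $r$-set has an image in $Y$, and two $r$-tuples from $Y$ with the same order pattern lie in the same orbit. It therefore suffices to find in $O$ a tuple from $Y$ with any prescribed order pattern $\pi\in\sym\{1,\ldots,r\}$.

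Identify the first $r^n$ terms of $Y$ with $\{1,\ldots,r\}^n$, ordered lexicographically. If this set is covered by $n$ subsets, then one of them contains points $y_1,\ldots,y_r$ such that, for some $j$, these points agree in their first $j-1$ coordinates and the $j$-th coordinate of $y_i$ is $i$. Indeed, either the first subset meets each of the $r$ slices defined by the first coordinate, or some slice is covered by the other $n-1$ subsets and induction applies. Let $h$ apply $\pi$ to every coordinate. Since $h$ is $n$-piecewise in $G$, it agrees with an element of $G$ on such points $y_1<\cdots<y_r$. The tuple $(y_1h,\ldots,y_rh)$ lies in $O$ and has order pattern $\pi$.
\end{proof}

The next lemma shows that a point which can be added to an infinite part of a generic set can be added to almost all of it.

\begin{lemma}\label{key}
For every generic system there is an integer $s$ with the following property. Suppose that $X$ is generic, that $b\in\Delta$, and that $Y\cup\{b\}$ is generic for some infinite $Y\subseteq X$. Then among any $s$ pairwise disjoint finite subsets of $X$ there is a set $B$ such that $B\cup\{b\}$ is generic. In particular, $X'\cup\{b\}$ is generic for some cofinite subset $X'$ of $X$.
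\end{lemma}
\begin{proof}
The {\em profile} of a finite generic set $A$ is the vector $(|A\cap X_1|,\ldots,|A\cap X_n|)$. Order vectors coordinatewise. The closure of the set of profiles in the compact space $(\mathbb N\cup\{\infty\})^n$ has a maximal element $v$. By (G1), every vector $w\leq v$ with finite entries is a profile.

Set $J=\{j\mid v_j=\infty\}$, and let $v(t)$ be obtained from $v$ by replacing each infinite entry by $t$. By maximality and compactness, we can fix an integer $t$ such that
\begin{equation}\label{profile}
\text{every profile $w\geq v(t)$ satisfies $w_i=v_i$ for all $i\notin J$.}
\end{equation}
Let $s_0$ be the sum of the entries of $v(t)$, and set $s=s_0+n$.

Suppose that $X$ has $s$ pairwise disjoint finite subsets $B$ for which $B\cup\{b\}$ is not generic. Choose an $s_0$-subset $I$ of $Y\setminus\{b\}$. At least $n$ of the sets $B$ are disjoint from $I$, and from these we select distinct sets $B_j$ for $j\in J$. The set $I\cup\bigcup_jB_j$ is generic. Hence, by (G2), there is $g\in G$ such that $Ig$ has profile $v(t)$ and $B_jg\subseteq X_j$ for all $j\in J$. Since $Ig\cup\{bg\}$ is generic, \eqref{profile} gives $bg\in X_j$ for some $j\in J$. Then $(B_j\cup\{b\})g\subseteq X_j$, so that $B_j\cup\{b\}$ is generic, a contradiction.

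For the last assertion, remove from $X$ a maximal family of pairwise disjoint finite sets $B$ for which $B\cup\{b\}$ is not generic.
\end{proof}

A finite generic set $A$ is {\em attached} to an infinite generic set $X$ if $A\cup X'$ is generic for some cofinite subset $X'$ of $X$. We also write
$$
\Delta_A=\{b\in\Delta\setminus A\mid A\cup\{b\}\text{ is generic}\}.
$$
By (G2), the pointwise stabiliser $G_{(A)}$ is transitive on $\Delta_A$.

\begin{proposition}\label{attached}
Suppose that $G$ has a generic system and preserves no partition of $\Delta$ into a finite number $d\geq2$ of parts. Then every finite generic set $A$ is attached to every infinite generic set. In particular, $\Delta_A$ is cofinite in $\Delta$.
\end{proposition}
\begin{proof}
The second assertion follows from the first and (G3). We prove the first by induction on $|A|$, the case $A=\emptyset$ being trivial. Assume that it holds for sets of size at most $r$. For an infinite generic set $X$, let $R(X)$ be the set of generic $(r+1)$-sets that are attached to $X$. Note that $R(X)\neq\emptyset$.

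\claim{1} If $Y$ is an infinite subset of $X$, then $R(Y)=R(X)$.

\claimproof{1} Clearly $R(X)\subseteq R(Y)$. Let $A\cup\{b\}\in R(Y)$ with $|A|=r$. Call a subset $B$ of $\Delta_A$ {\em $A$-generic} if $A\cup B$ is generic. By the inductive hypothesis, $A$ is attached to each infinite $X_i$. Hence $\Delta_A$ is a union of finitely many $A$-generic sets, namely cofinite subsets of the infinite $X_i$ and finitely many singletons. Thus the finite $A$-generic sets form a generic system for $G_{(A)}$ on $\Delta_A$.

Also by the inductive hypothesis, some cofinite subset $X'$ of $X$ is $A$-generic. The union of $\{b\}$ with a cofinite subset of $Y\cap X'$ is $A$-generic. Lemma~\ref{key}, applied to the new system, shows that $A\cup\{b\}\in R(X)$.\claimend

Every infinite generic set meets some $X_i$ in an infinite set. So, by Claim~1, there are only finitely many sets $R(X)$. They are permuted by $G$, and the kernel $G_0$ of this action has finite index in $G$.

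\claim{2} $G_0$ is transitive on the generic $(r+1)$-sets.

\claimproof{2} The $G_0$-orbits on $\Delta$ form a $G$-invariant partition with finitely many parts, and this settles the case $r=0$. Let $r\geq1$, and choose $m\geq\max\{5,r+1\}$ with $m!>|G:G_0|$. Let $B$ be a finite generic set of size at least $m$. By (G2), the stabiliser of $B$ in $G_0$ induces a non-trivial normal subgroup of $\sym B$, which must contain the alternating group. Therefore, in any generic set with at least $m$ points, all the $(r+1)$-subsets lie in one $G_0$-orbit.

It remains to show that this orbit is the same for any two infinite generic sets $X$ and $Y$. Passing to infinite subsets, we may assume that $X\cap Y=\emptyset$. Let $s$ be as in Lemma~\ref{key}. Choose pairwise disjoint $m$-subsets $B_1,\ldots,B_s$ of $X$, and $r$-subsets $A_i\subseteq B_i$. By the inductive hypothesis there is a cofinite subset $Y'$ of $Y$ such that every $A_i\cup Y'$ is generic. Take $y\in Y'$. As $r\geq1$, the set $\{y\}$ is attached to $X$, and so $B_i\cup\{y\}$ is generic for some $i$, by Lemma~\ref{key}. Now the $(r+1)$-set $A_i\cup\{y\}$ lies in both of the generic sets $B_i\cup\{y\}$ and $A_i\cup Y'$. Hence it belongs to the orbit determined by $X$ and to the orbit determined by $Y$.\claimend

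Each $R(X)$ is non-empty and $G_0$-invariant. By Claim~2, it contains every generic $(r+1)$-set, and the induction is complete.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{piecewise}]
Fix a generic system, as given by Lemma~\ref{system}. Consider a $G$-invariant partition with finitely many parts. An infinite generic set has two points in one part, and so, by (G2), every generic set lies in a single part. Hence there are at most $n$ parts. Choose such a partition with as many parts as possible, and let $\tau$ be the corresponding equivalence relation.

The generic subsets of a $\tau$-class form a generic system for the stabiliser of that class. A partition of the class that is invariant under this stabiliser extends to a $G$-invariant partition of $\Delta$. Replacing $\Delta$ by the class and $G$ by its stabiliser, we may therefore assume that Proposition~\ref{attached} applies. Thus $\cl(A)=\Delta\setminus\Delta_A$ is finite for every finite generic set $A$.

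\claim{1} If $B$ is a generic subset of $\cl(A)$, then $\cl(B)\subseteq\cl(A)$ and $|B|\leq|A|$. Consequently $|\cl(A)|\leq n|A|$.

\claimproof{1} The union of the sets $\cl(B)$, taken over all generic $B\subseteq\cl(A)$, is finite and $G_{(A)}$-invariant. It is therefore disjoint from the infinite orbit $\Delta_A$, and this gives the inclusion. By (G2), $|\cl(A)|$ depends only on $|A|$. It is a strictly increasing function of $|A|$, because $\cl(A\cup\{b\})\supseteq\cl(A)\cup\{b\}$ for $b\in\Delta_A$. Hence $|B|\leq|A|$. Applying this to the sets $X_i\cap\cl(A)$ gives the last assertion.\claimend

Let $a\mathrel{\sigma}b$ mean that $b\in\cl(\{a\})$. This relation is $G$-invariant, reflexive and symmetric, and it is transitive by Claim~1. Its classes are finite.

\claim{2} A finite set that meets each $\sigma$-class at most once is generic.

\claimproof{2} Otherwise there is a minimal non-generic set of size $m\geq3$. By (G2), for every generic $(m-1)$-set $E$ there is then a point $p(E)$ such that $E\cup\{p(E)\}$ is a minimal non-generic set.

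Let $A$ be a generic $r$-set. For the $(m-1)$-subsets $E$ of $A$, the points $p(E)$ lie in $\cl(A)$, and we show that they are distinct. Suppose that $p=p(E)=p(E')$ and $x\in E\setminus E'$. Then $p\in\cl(E')\subseteq\cl(A\setminus\{x\})$, and so the generic set $B=(E\setminus\{x\})\cup\{p\}$ lies in $\cl(A\setminus\{x\})$. By Claim~1, $x\in\cl(B)\subseteq\cl(A\setminus\{x\})$, which is impossible because $A$ is generic. Thus $\binom r{m-1}\leq nr$ for every $r$, and this is false for large $r$.\claimend

By Claim~2 and (G2), $G$ is highly transitive on the $\sigma$-classes.
\end{proof}

\section{Ultrafilters and factorisations of symmetric groups}\label{section:uf}

From now on $\Omega$ is an infinite set, $\kappa=|\Omega|$ and $S=\sym\Omega$. A {\em moiety} is a subset $X$ with $|X|=|\Omega\setminus X|=\kappa$. We regard $\sym X$ as a subgroup of $S$. The space $\beta\Omega$ is compact, and its clopen sets are the sets $\{U\mid A\in U\}$ with $A\subseteq\Omega$. Every ultrafilter contains a moiety, and so every type is infinite. The following lemma is well known; compare~\cite{katetov}.

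\begin{lemma}\label{agree}
Let $g,h\in S$ and $U\in\beta\Omega$. Then $Ug=Uh$ if and only if $g$ and $h$ agree on a member of $U$.
\end{lemma}
\begin{proof}
We may assume that $h=1$. By colouring the cycles of $g$, we can write its support as a union of three sets $A$ with $A\cap Ag=\emptyset$. If $Ug=U$, then none of these lies in $U$, and so the set of fixed points does. The converse is clear.
\end{proof}

A map is {\em piecewise in $G$} if it is $n$-piecewise in $G$ for some $n$. A subgroup $G\leq S$ is {\em piecewise closed} if it contains every element of $S$ that is piecewise in $G$. A permutation that is piecewise in $G$ preserves every $G$-orbit on $\beta\Omega$. Hence the setwise stabiliser in $S$ of a subset of $\beta\Omega$ is piecewise closed, and so is any intersection of such stabilisers.

\begin{lemma}\label{closed}
A piecewise closed subgroup $G$ of $S$ is highly transitive on each of its infinite orbits in $\beta\Omega$. In particular, $S$ is highly transitive on every type.
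\end{lemma}
\begin{proof}
Let $U,V,W_1,\ldots,W_r$ be distinct ultrafilters, where $V=Ug$ with $g\in G$. Choose $A\in U$ such that $A\cap Ag=\emptyset$ and $A\cup Ag$ lies in none of the $W_i$. The involution that acts as $g$ on $A$, as $g^{-1}$ on $Ag$, and trivially elsewhere belongs to $G$. It interchanges $U$ and $V$ and fixes each $W_i$. Thus every permutation of a finite subset of an orbit is induced by an element of $G$.
\end{proof}

A subgroup $G$ is transitive on the type of $U$ precisely when there is a factorisation $S=S_UG$. The diagonal argument in the next proof follows Macpherson and Neumann~\cite{mn}.

\begin{proposition}\label{factorisation}
The following are equivalent for a subgroup $G$ of $S$:
\begin{enumerate}
\item $S=S_UG$ for every $U\in\beta\Omega$;
\item every element of $S$ is piecewise in $G$;
\item for some $n$, every element of $S$ is $n$-piecewise in $G$.
\end{enumerate}
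If these conditions hold, then $G$ is almost highly transitive on every type.
\end{proposition}
\begin{proof}
Assume (1) and let $h\in S$. By Lemma~\ref{agree}, every ultrafilter has a member on which $h$ agrees with an element of $G$. By compactness, finitely many of these sets cover $\Omega$, and so (2) holds.

Assume (2), and partition $\Omega$ into moieties $Y_1,Y_2,\ldots$. If each $Y_j$ had a permutation that is not $j$-piecewise in $G$, then the union of these permutations would contradict (2). So we can fix $j$ such that every permutation of $Y_j$ is $j$-piecewise in $G$. Let $f:\Omega\to Y_j$ be a bijection. Its restrictions to two complementary moieties extend to elements of $S$, and hence $f$ is $m$-piecewise in $G$ for some $m$. Every $h\in S$ equals $f(f^{-1}hf)f^{-1}$, where $f^{-1}hf$ is a permutation of $Y_j$. Thus (3) holds with $n=jm^2$.

Finally, assume (3) and let $\Delta$ be a type. An ultrafilter contains one member of any finite cover of $\Omega$, and so the permutation of $\Delta$ induced by an element of $S$ is $n$-piecewise in $G$. By Lemma~\ref{closed}, $G$ is piecewise highly transitive on $\Delta$. This gives (1), and Theorem~\ref{piecewise} gives the last assertion.
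\end{proof}

We next exhibit maximal subgroups that satisfy these conditions. We use three known facts.

\begin{lemma}\label{known}
Let $X$ and $Y$ be subsets of $\Omega$ of cardinality $\kappa$.
\begin{enumerate}
\item A normal subgroup of $\sym X$ that contains an element moving $\kappa$ points is equal to $\sym X$.
\item If $|X\cap Y|=\kappa$, then $\sym X$ and $\sym Y$ generate $\sym(X\cup Y)$.
\item If $X$ is a moiety and its setwise stabiliser in $G\leq S$ induces $\sym X$, then $S=\langle G,g\rangle$ for some $g$. Hence, if $G\neq S$, then $G$ lies in a maximal subgroup of $S$.
\end{enumerate}
\end{lemma}

For (1) see~\cite[Section~8.1]{dm}, and for (2) and (3) see~\cite[Section~2]{mn}. The last sentence of (3) follows by applying Zorn's Lemma to the subgroups that contain $G$ and not $g$.

The first example is elementary, and we claim no novelty for it.

\begin{example}\label{finiteparts}
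Partition the complement of a small set into parts of finite size $e\geq2$, and let $W$ be the almost stabiliser. We show that $W$ is maximal. Let $g\in S\setminus W$ and $H=\langle W,g\rangle$. There are $\kappa$ parts that contain two points whose images under $g$ lie in different parts. As the parts are finite, we can select $\kappa$ such pairs, from distinct parts, so that all their images lie in one transversal $X$. The product $u$ of the corresponding transpositions lies in $W$, and $u^g\in\sym X$. Since the stabiliser of $X$ in $W$ induces $\sym X$, Lemma~\ref{known}(1) gives $\sym X\leq H$. Conjugating by $W$, we obtain the same for all transversals. By Lemma~\ref{known}(2), $H$ contains the symmetric group on the union of the parts. As $N\leq W$, we have $H=S$.

Suppose now that $e=2$ and that the parts cover $\Omega$. Every ultrafilter contains a partial transversal that misses $\kappa$ parts, and every bijection between two such sets extends to an element of $W$. Hence $W$ is transitive on every type. Let $\iota$ interchange the two points of each part. Then $W$ centralises $\iota$ modulo $N$. So, on a type whose ultrafilters contain no small sets, $W$ preserves the partition into the pairs $\{U,U\iota\}$.
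\end{example}

The second example is obtained from a free product. Embeddings of free products of symmetric groups in $S$ go back to de Bruijn~\cite{debruijn}; here we also need to control the action on ultrafilters.

\begin{proposition}\label{primitive}
The group $S$ has a maximal subgroup that is $2$-transitive on every type.
\end{proposition}
\begin{proof}
Write $\Omega=X\times\Lambda$ with $|X|=|\Lambda|=\kappa$, and call the sets $X\times\{\lambda\}$ {\em rows}. Let $F\cong\sym X$ act on the first coordinate. Fix a row $R$ and a subset $Y\subseteq R$ with $|Y|=|R\setminus Y|=\kappa$. Partition $\Omega$ into sets $\Omega_1,\ldots,\Omega_5$, each a union of $\kappa$ rows. For each $2$-subset $e=\{j,k\}$ of $\{1,\ldots,5\}$, set $\Omega_e=\Omega_j\cup\Omega_k$. We shall construct permutations $t_e$ with $\Omega_et_e=Y$.

A {\em pattern} consists of a word $u_1\cdots u_r$ in the symbols $t_e^{\pm1}$, with $r\geq1$, and points $a_i,a_i'\in X$ for $0\leq i\leq r$. We require that $a_i\neq a_i'$ whenever $0<i<r$ and $u_{i+1}=u_i^{-1}$. There are $\kappa$ patterns. Assign to each of them indices $\lambda_0,\ldots,\lambda_r\in\Lambda$ so that no row is used twice, $R$ is not used, and $\kappa$ rows of each $\Omega_j$ remain unused. At most two sets $e$ occur in $u_i$ and $u_{i+1}$. As there are five sets $\Omega_j$, we may also arrange that the row with index $\lambda_i$ is disjoint from the corresponding sets $\Omega_e$. For every pattern we prescribe
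\begin{equation}\label{pattern}
(a_{i-1}',\lambda_{i-1})\,u_i=(a_i,\lambda_i)\qquad(1\leq i\leq r).
\end{equation}
By the requirement on $a_i$ and $a_i'$, these equations define each $t_e$ as an injective partial map. Its domain avoids $\Omega_e$ and its range avoids $R$. Extend it by a bijection $\Omega_e\to Y$. The complements of the domain and of the range still have cardinality $\kappa$, and so $t_e$ extends to an element of $S$.

Let $G$ be generated by $F$ and the $t_e$. Consider a product $w=\pi_0u_1\pi_1\cdots u_r\pi_r$ with $r\geq1$ and $\pi_i\in F$, in which $\pi_i\neq1$ whenever $u_{i+1}=u_i^{-1}$. Choose $a_i\in X$, moved by $\pi_i$ if $\pi_i\neq1$, and set $a_i'=a_i\pi_i$. This defines a pattern, and by~\eqref{pattern} the element $w$ maps $(a_0,\lambda_0)$ to $(a_r',\lambda_r)$. Hence $w\neq1$. So $G$ is the free product of $F$ and the free group on the $t_e$, and in particular $G$ maps onto $\Z$. Since $S$ is generated by involutions, $G\neq S$. As $F$ induces $\sym R$ on the moiety $R$, Lemma~\ref{known}(3) shows that $G$ lies in a maximal subgroup.

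It remains to check that $G$ is $2$-transitive on every type. Any two ultrafilters both contain $\Omega_e$ for some $e$. So, after applying suitable elements $t_e$, we need only compare pairs $(U,V)$ and $(U',V')$ of distinct ultrafilters of one type, all of which contain $Y$. By Lemma~\ref{closed}, some $h\in S$ maps the first pair to the second. The set $Y\cap Yh^{-1}$ lies in both $U$ and $V$, and the restriction of $h$ to this set extends to a permutation of $R$. The corresponding element of $F$ maps $(U,V)$ to $(U',V')$.
\end{proof}

\section{Maximal subgroups and groups of simple diagonal type}\label{section:max}

\begin{proof}[The proof of Theorem~\ref{mainth}]
Suppose that an $M$-orbit $P$ is a proper subset of a type. The stabiliser of $P$ is a proper subgroup of $S$ containing $M$, and so it equals $M$. Thus $M$ is piecewise closed, and (1) holds by Lemma~\ref{closed}.

Otherwise $M$ is almost highly transitive on every type, by Proposition~\ref{factorisation}. If it is not highly transitive on some type, then it preserves a non-trivial partition of that type into finitely many parts or into finite parts. By Lemma~\ref{closed}, $S$ does not preserve this partition, and so $M$ is its stabiliser. Hence (2) or (3) holds.

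The three cases are clearly mutually exclusive. They are realised, respectively, by a point stabiliser, by Example~\ref{finiteparts}, and by Proposition~\ref{primitive}.
\end{proof}

Let $\U$ be the closed subspace of $\beta\Omega$ formed by the ultrafilters that contain no small set. A subset of $\U$ is dense if and only if every moiety belongs to one of its members. In particular, every type contained in $\U$ is dense. The group $N$ acts trivially on $\U$, while an element of $S\setminus N$ maps some moiety to a set disjoint from it. Therefore $N$ is the pointwise stabiliser in $S$ of every dense subset of $\U$.

\begin{proof}[The proof of Theorem~\ref{structure}]
If $N\not\leq M$, then $MN/N=S/N$, and (3) holds by Lemma~\ref{closed}. Assume that $N\leq M$.

\claim{1} $M$ has a dense orbit in $\U$.

\claimproof{1} A proper ideal $\I$ that contains a moiety is not $S$-invariant. So if such an ideal is $M$-invariant, then its stabiliser is $M$, and hence $\sym A\leq M$ for all $A\in\I$.

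Suppose that the claim is false. For $U\in\U$, let $\I_U$ consist of the sets that lie in no member of the orbit $UM$. This is a proper $M$-invariant ideal containing a moiety. Fix $U$, a moiety $A\in\I_U$, and $V\in\U$ with $A\in V$. If $B\in\I_U$ has cardinality $\kappa$, then $\sym(A\cup B)\leq M$, and so $B$ lies in a member of $VM$. Thus $\I_U\cap\I_V$ contains only small sets.

Now let $B$ be a moiety in $\I_V$. Some element of $\sym(A\cup B)$ maps $\kappa$ points of $A$ into $B$, and so $\sym(A\cup B)\not\leq M$. Hence the ideal generated by $\I_U$ and $\I_V$ is not proper. It follows that $\Omega$ has a partition into moieties $A'\in\I_U$ and $B'\in\I_V$. Each element of $M$ fixes both of them up to small sets. Therefore $M$ is a proper subgroup of the almost stabiliser of $\{A',B'\}$, contrary to maximality.\claimend

In case (1) of Theorem~\ref{mainth}, the group $M/N$ is faithful and highly transitive on this dense orbit, and (3) holds. So we may assume that $M$ is transitive on every type. Then all its orbits in $\U$ are dense, and every element of $S$ is piecewise in $M$. Fix a type $\Delta\subseteq\U$, and let $\sigma\subseteq\tau$ witness that $M$ is almost highly transitive on $\Delta$.

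\claim{2} If $\tau$ has one class, then either (2) holds or $M/N$ is faithful and highly transitive on the $\sigma$-classes.

\claimproof{2} Let $K$ be the kernel of $M$ on the $\sigma$-classes, and suppose that $K\neq N$. Then the $K$-orbits in $\Delta$ have the same finite size $e\geq2$. For a finite set $F\subseteq K$ and $U\in\Delta$, Lemma~\ref{agree} shows that $|xF|=|UF|$ for all $x$ in some member of $U$. As $\Delta$ is dense,
\begin{equation}\label{bounded}
\{x\in\Omega\mid |xF|>e\}\quad\text{is small for every finite $F\subseteq K$.}
\end{equation}
Also, there are a finite set $F_0\subseteq K$ and a moiety $A$ such that $|xF_0|=e$ for all $x\in A$. Since every element of $S$ is piecewise in $M$, finitely many $M$-images of $A$ cover $\Omega$. Taking a union of conjugates of $F_0$, we obtain a finite set $F\subseteq K$ with $|xF|\geq e$ for all $x\in\Omega$. We may assume that $1\in F$.

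By~\eqref{bounded}, for $x$ outside a small set, $xF=xF^2$ and this set has size $e$. Thus the $\langle F\rangle$-orbits of size $e$ partition the complement of a small set. Let $m\in M$. Applying~\eqref{bounded} to $F\cup F^m$ gives $(xF)m=(xm)F^m=(xm)F$ for $x$ outside a small set. So $M$ lies in the almost stabiliser of this partition, and (2) holds by maximality.\claimend

Assume now that $\tau$ has more than one class, and let $M_0$ be the kernel of $M$ on the $\tau$-classes. Since $M$ is the stabiliser of $\tau$ in $S$, the group $M_0$ is the intersection of the setwise stabilisers in $S$ of these classes. Hence $M_0$ is piecewise closed.

Let $C$ be a minimal non-empty closed $M_0$-invariant subset of $\U$. Its finitely many $M$-images are pairwise disjoint, and they cover $\U$ because the $M$-orbits are dense. If $C\neq\U$, then this partition into clopen sets comes from a partition of $\Omega$ into finitely many moieties, and (1) holds. If $C=\U$, then every $M_0$-orbit in $\U$ is dense, and $M_0/N$ is faithful and highly transitive on it by Lemma~\ref{closed}. The following claim therefore completes the proof.

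\claim{3} If $\Omega$ is countable, then $C\neq\U$.

\claimproof{3} Suppose that $C=\U$, so that every $\tau$-class is dense. Two elements of $M$ that agree on an infinite set then agree on a member of each $\tau$-class. Hence they have the same image in the finite group $Q=M/M_0$.

For each $h\in S$, choose a finite partition of $\Omega$ and elements $m_i\in M$ that agree with $h$ on its parts. Define $c_h:\Omega\to Q$ to have value $m_iM_0$ on the $i$-th part. By the previous paragraph, for fixed $h,k\in S$ the following hold for almost all $x$, that is, with finitely many exceptions:
\begin{equation}\label{cocycle}
c_{hk}(x)=c_h(x)c_k(xh);\qquad c_h(x)=c_k(x)\ \text{ if }\ xh=xk.
\end{equation}

Identify $\Omega$ with $\Z^3$, and let $e_1,e_2,e_3$ be the unit translations. Label the edge from $x$ to $xe_i$ by $c_{e_i}(x)$. By~\eqref{cocycle}, the product of the labels around a unit square is trivial for all squares outside some large cube. The complement of an open cube in $\mathbb R^3$ is simply connected, and so is the $2$-skeleton of its decomposition into unit cubes. Thus there is a function $b:\Omega\to Q$ with $c_{e_i}(x)=b(x)^{-1}b(xe_i)$ for almost all $x$. The functions $c_h'(x)=b(x)c_h(x)b(xh)^{-1}$ again satisfy~\eqref{cocycle}, and for every translation $t$ we have $c_t'(x)=1$ for almost all $x$.

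Let $h$ act by a permutation of $\Z$ on the first coordinate. Since $h$ commutes with $e_2$ and $e_3$, we have $c_h'(xe_2)=c_h'(xe_3)=c_h'(x)$ for almost all $x$. So $c_h'$ is constant on almost every plane $\{z\}\times\Z^2$. On such a plane $h$ agrees with a translation, and so the constant is $1$. Choose an infinite set $X\subseteq\Z\times\{(0,0)\}$ on which $b$ is constant. Every permutation of $X$ extends to an element $h$ of the form just considered, and then $c_h(x)=1$ for almost all $x\in X$.

Suppose that $U,V\in\Delta$ both contain $X$, say $V=Ug$ with $g\in S$. Choose $A\in U$ such that $A$ and $Ag$ are subsets of $X$ with infinite complements in $X$. Extend the restriction of $g$ to $A$ to a permutation of $X$, and then to an element $h$ as above. Then $V=Uh$, and $h$ agrees with an element of $M_0$ on a member of $U$. So all the members of $\Delta$ that contain $X$ lie in one $\tau$-class. This contradicts the density of the other classes.
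\end{proof}

Recall that a quasiprimitive group of simple diagonal type has a transitive minimal normal subgroup $L=T_1\times\cdots\times T_k$, its socle, where $k\geq2$ and the $T_i$ are non-abelian simple groups. A point stabiliser in $L$ projects isomorphically onto each $T_i$. In particular, each $T_i$ is semiregular, and it is infinite when $\Omega$ is infinite.

\begin{proof}[The proof of Theorem~\ref{nodiagonal}]
In each case $L$ has normal subgroups $A$ and $B$ that centralise each other, and each of which contains an infinite semiregular subgroup. We take $A=B=L$ for the translation group, and the first two direct factors in the other cases. Let $U$ be an ultrafilter containing $\F$. By Lemma~\ref{agree}, the orbits $UA$ and $UB$ are infinite.

Suppose that a maximal subgroup $M$ as in the statement exists. Every member of the orbit $P=UM$ contains $\F$, and so $M$ acts on $P$ through $M^\F$. The groups $A^\F$ and $B^\F$ are subnormal in $M^\F$. In particular $P$ is infinite, and $M^\F$ is almost highly transitive on $P$ by Theorem~\ref{mainth}.

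Let $H$ be the stabiliser in $M^\F$ of the $\tau$-class of $U$, and let $\Sigma$ be the set of $\sigma$-classes inside that class. The groups $A^\F\cap H$ and $B^\F\cap H$ are subnormal in $H$, and have finite index in $A^\F$ and $B^\F$. Their orbits through $U$ are therefore infinite, and so they act non-trivially on $\Sigma$.

A non-trivial normal subgroup of a highly transitive subgroup of $\sym\Sigma$ is highly transitive, because its closure in the topology of pointwise convergence is normal in $\sym\Sigma$ and so contains all $3$-cycles. By induction, the same holds for subnormal subgroups. We have thus found two highly transitive groups on $\Sigma$ that centralise each other, which is impossible.
\end{proof}

We finish with the containment mentioned in the introduction.

\begin{proposition}\label{contained}
Every quasiprimitive group $G$ of simple diagonal type on an infinite set $\Omega$ lies in a maximal subgroup of $\sym\Omega$.
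\end{proposition}
\begin{proof}
A {\em rectangle} is a set of four distinct points $x,xa,xb,xab$, where $a\in T_i$, $b\in T_j$ and $i\neq j$. The group $G$ permutes the rectangles. So it preserves the ideal $\I$ generated by the sets that contain no rectangle. As the $T_i$ are semiregular, any three points lie in only finitely many rectangles. Choosing points by transfinite recursion, we obtain a moiety $X$ that contains no rectangle.

Fix $x\in\Omega$. By semiregularity, there are arbitrarily large finite sets $A\subseteq T_1$ and $B\subseteq T_2$ such that the points $xab$, with $a\in A$ and $b\in B$, are distinct. For a fixed number of colours, every colouring of a sufficiently large grid $A\times B$ has a monochromatic $2\times2$ subgrid. Hence $\Omega\notin\I$. The stabiliser of $\I$ is therefore a proper subgroup of $S$ containing both $G$ and $\sym X$, and Lemma~\ref{known}(3) applies.
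\end{proof}

The highly transitive groups of Theorem~\ref{mainth}(3) take the place of the almost simple groups in the finite theorem. We do not know how far this analogy extends.

\begin{problem}
Let $M$ be as in Theorem~\ref{mainth}{\rm(3)}, with $N\leq M$. Decide whether $M/N$ must have a minimal normal subgroup, and whether $M/N$ can be simple.
\end{problem}

\end{document}
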